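# Exponentially small splitting at zero-Hopf points of any codimension: complex roots, general unfoldings, and non-vanishing of the Stokes constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a formula for the splitting of one-dimensional connections in analytic unfoldings of a zero-Hopf point of any multiplicity $\kappa\ge2$. The reduced polynomial $Q$ may have complex and multiple roots away from the two ends of the connection, and no normal form is assumed. The splitting is a finite sum of explicit exponentials with Gevrey coefficients. For $h^2f'''+f'=Q(f)$ we determine the Stokes constant and prove that it is nonzero for every $\kappa$. When $Q$ has complex roots the terms of the sum can cancel, which produces true connections accumulating at the singularity.

## 1. Previous results and what is new

Throughout, $Q$ is a real polynomial of degree $\kappa\ge 2$ with leading coefficient $q$, and
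$$k=\kappa-1,\qquad h=\epsilon^k,\qquad P_0(x,\epsilon)=\epsilon^\kappa Q(x/\epsilon),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

For $\kappa=2$ the splitting formula is due to Baldomá, Castejón and Seara [BCS]; see [K2] for a geometric proof. Raghavan, McLeod and Troy [RMT] obtained it, with a nonzero constant, for the Michelson equation.

For general $\kappa$, the best result I know is that of Kristiansen [K1]. It concerns
$$\dot x=P_0+\cdots,\qquad \dot\zeta=\big(J-\tfrac12\partial_xP_0\big)\zeta+\cdots,\qquad \zeta=(y,z).\tag{1}$$
The dots are real-analytic terms of weight at least $3\kappa-2$, where $x,\epsilon$ have weight $1$ and $y,z$ have weight $\kappa$. The motivating example is
$$h^2f'''+f'=Q(f).\tag{2}$$
The main theorem of [K1] assumes that all roots of $Q$ are real and simple, and that a nondegeneracy condition holds. It states that the splitting in $\epsilon^{-\kappa}\zeta$ equals $\epsilon^{-3\kappa/2}e^{-T/h+\Xi(\epsilon)}$ with $\Xi$ smooth. Complex roots and general unfoldings are left open there. For (2), nondegeneracy is checked only numerically, for $\kappa\le8$.

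This paper proves the following.

1. **Arbitrary roots and general unfoldings (Theorem A).** Only the two ends of the connection need be real and simple, and the form (1) is not needed. The formula has Gevrey coefficients and is uniform in further parameters.
2. **An unconditional formula for (2) (Theorem B).** Nondegeneracy holds for every $\kappa$ and every connection, with an explicit lower bound for the constant.
3. **True connections (Theorem C).** With complex roots, the connection can survive along a sequence $\epsilon_n\to0$. For (2) with even $Q$, we determine exactly when the symmetric connection does so.

Theorem A also corrects a detail of [K1]. In general $\Xi$ contains a term $h\log\epsilon$ and is not smooth (Section 6).

**Borrowed ideas.** The preparation of the equation and its solution along suitable complex-time paths come from work on unfolded saddle-nodes [G, RT, Kl]. Lemma 1 belongs to the Douady–Sentenac theory of polynomial vector fields [BD]. Working with graphs over $x$, and using a Riccati equation for their difference, follows [K1, K2]. Lemma 3 is a Neishtadt-type iteration, and Lemma 4 is in the spirit of Ramis and Sibuya. Positivity of formal coefficients is a known way to show that a Stokes constant is nonzero [Su]. Cancellation between singularities was predicted for solitary waves in [AMP] and proved for a fourth-order equation in [BGP].

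The main device here is a chain of intermediate invariant curves, which separates the contributions of the different singularities exactly.

## 2. Statements

### The setting

Let $\dot x=F(x,\zeta,\epsilon)$, $\dot\zeta=G(x,\zeta,\epsilon)$ be real-analytic near the origin of $\mathbb R\times\mathbb R^2\times\mathbb R$. Write $O_n$ for $O((|x|+|\epsilon|)^n)$.

**(H1)** At the origin, $F$, $G$, $F_x$, $G_x$ vanish and $G_\zeta=J$.

Let $\zeta=\mathbf n(x,\epsilon)$ solve $G=0$, and put $P(x,\epsilon)=F(x,\mathbf n,\epsilon)$.

**(H2)** $P=P_0+O_{\kappa+1}$.

**(H3)** $a,b$ are adjacent real zeros of $Q$, with $Q'(a)>0>Q'(b)$.

Every zero-Hopf point satisfies (H1) after a linear change of coordinates and time. Condition (H2) says that the point has multiplicity $\kappa$ and that its $\kappa$ complex equilibria are $O(\epsilon)$.

For small $\epsilon>0$ there are equilibria with $x_a=\epsilon a+O(\epsilon^2)$ and $x_b=\epsilon b+O(\epsilon^2)$. Each has one real and two non-real eigenvalues. By the Briot–Bouquet theorem, each has a unique analytic invariant curve tangent to the real eigenvector, called its *separatrix*. At a saddle-focus, as in (1) and (2), this is the one-dimensional stable or unstable manifold.

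Fix $p$ strictly between $a$ and $b$. We show that the separatrices extend as graphs $\zeta_a(x)$, $\zeta_b(x)$ up to $x=\epsilon p$. The splitting is
$$\Delta=(y_a-y_b)+i(z_a-z_b)\quad\text{at }x=\epsilon p .$$

### The reduced orbit

Let $X'=Q(X)$, $X(0)=p$.

**Lemma 1.**

(a) $X$ is holomorphic in a maximal strip $|\operatorname{Im}t|<T<\infty$. Its singularities on the boundary are finitely many points $t_j=\tau_j+iT$, $\tau_1<\dots<\tau_m$, and their conjugates. As $t\to t_j$, we have $X\to\infty$ and
$$t-t_j=\int_\infty^X\frac{dX}{Q}=-\frac{1+O(1/X)}{kqX^k}.\tag{3}$$

(b) There are $T'>T$ and $L>\max|\tau_j|$ such that $X$ extends holomorphically to
$$\Omega=\{|\operatorname{Im}t|\le T'\ \text{or}\ |\operatorname{Re}t|\ge L\}\setminus\bigcup_j\{\operatorname{Re}t=\tau_j,\ |\operatorname{Im}t|\ge T\}.$$
On $\Omega$ it stays away from all zeros of $Q$ other than $a,b$, and it is bounded outside neighbourhoods of the $t_j,\bar t_j$. It tends uniformly to $a$ and $b$ as $\operatorname{Re}t\to-\infty$ and $+\infty$.

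(c) The segment $(\bar t_j,t_j)$ is mapped to a simple curve dividing the plane, and $T=\pi\sum\operatorname{Res}(1/Q)$, summed over the zeros on the side of $a$. For $l\neq j$, we have $\tau_j-\tau_l=\pm2\pi i\sum\operatorname{Res}(1/Q)$, summed over some nonempty set of zeros in the open upper half-plane.

In particular, if all zeros are real then $m=1$. If they are also simple, $T$ is the exponent in [K1].

Let $\mathcal H_j$ be the image under $X$ of the path $t_j\to\tau_j\to0$. It runs from $\infty$ to $p$. Let $\vartheta_j$ be its direction at infinity. Along it and on the ray $\arg x=\vartheta_j$, we use the logarithm determined by $\vartheta_j$. Let $\varphi_j$ be the limit, as $t\to t_j$ vertically, of the continuous argument of $X'(t)/X'(0)$ that vanishes on $\mathbb R$.

### The exponents

The substitution $\zeta=\mathbf n+Pu$ turns the equation $F\zeta_x=G$ for invariant graphs into
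$$Pu_x=\mathcal N(x,u,\epsilon):=\frac{G_1u}{1+F_1u}-\mathbf n_x-P_xu,\tag{4}$$
where $(F_1,G_1)=\int_0^1(F_\zeta,G_\zeta)(x,\mathbf n+\sigma Pu,\epsilon)\,d\sigma$. At the origin, $\mathcal N=0$ and $\mathcal N_u=J$.

Let $u^{(0)}(x,\epsilon)$ solve $\mathcal N=0$, and put $A=\mathcal N_u(x,u^{(0)},\epsilon)$. Let $\lambda(x,\epsilon)$ be the eigenvalue of $A+P_x$ near $-i$. Expand
$$\epsilon^\kappa\frac{\lambda}{P}(\epsilon X,\epsilon)=\sum_{n\ge0}R_n(X)\epsilon^n.$$
The $R_n$ are rational, $R_n=O(X^{n-\kappa})$ at infinity, and $R_0=-i/Q$. With $\delta$ small and fixed, define
$$\rho(\epsilon)=\frac1{2\pi i}\oint_{|x|=\delta}\frac\lambda P\,dx,\qquad S_j(\epsilon)=\sum_{n=0}^kS_{j,n}\epsilon^n,$$
$$S_{j,n}=\int_{\mathcal H_j}R_n\,dX\quad(n<k),\qquad S_{j,k}=\lim_{\mathcal H_j\ni Y\to\infty}\Big(\int_Y^pR_k\,dX+\rho(0)\log Y\Big).$$
The function $\rho$ is holomorphic at $0$, and $S_j(0)=it_j=-T+i\tau_j$. Define $\Phi\in x^{-1}\mathbb C[x^{-1}]$ by requiring $\Phi'+\rho(0)/x$ to be the polar part of $\lambda/P$ at $\epsilon=0$.

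### The unperturbed curves

Put $s(x)=-1/(kqx^k)$. We use the following classical theorem ([B]; see also [K1, Kl]).

> **(S)** For $\epsilon=0$, equation (4) has a unique formal solution with $u(0)=0$. It is $k$-summable in every direction with $s\notin i\mathbb R$. The sum attached to an interval of directions with $\pm\operatorname{Re}s>0$ solves (4). It is asymptotic to the formal solution uniformly on closed subsectors of the surrounding sector $|\arg(\pm s)|<\pi$.

By (3), $s\in-i\mathbb R_+$ on the ray $\arg x=\vartheta_j$. Let $\zeta_j^\pm$ be the invariant curves given by the two sums adjacent to this ray, with $\pm\operatorname{Re}s>0$. Put $\mathbf e_0=\frac12(1,-i)^{\mathsf T}$.

### Results

Call $g(\epsilon)$ *Gevrey* if it is holomorphic in a small sector around $\mathbb R_+$ and there are numbers $a_l$ and $C$ such that, in this sector and for all $n$,
$$\Big|g(\epsilon)-\sum_{l<n}a_l\epsilon^l\Big|\le C^{n+1}\Gamma(1+n/k)|\epsilon|^n .$$
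Such functions are $C^\infty$ up to $\epsilon=0$. The class is closed under products, holomorphic composition, conjugation, and division by $\epsilon$ when $g(0)=0$.

**Theorem A.** Assume (H1)–(H3).

(i) There are constants $c_j$ such that
$$\zeta_j^--\zeta_j^+=x^{\rho(0)}e^{\Phi(x)}\big(c_j\mathbf e_0+o(1)\big)\qquad(x\to0,\ \arg x=\vartheta_j).$$
Moreover, $c_j=0$ if and only if $\zeta_j^-=\zeta_j^+$.

(ii) There are Gevrey functions $C_j,g_j$ with $C_j(0)=c_j$ such that, for small $\epsilon>0$,
$$\Delta=\sum_{j=1}^m\big(\mathcal A_j+\epsilon g_j(\epsilon)\overline{\mathcal A_j}\big),\qquad \mathcal A_j=C_j(\epsilon)\,\epsilon^{\rho(\epsilon)}\,e^{S_j(\epsilon)/h}.\tag{5}$$

(iii) Suppose $F,G$ depend analytically on further parameters $\nu$, and (H1)–(H3) hold for all small $\nu$. Keep $m$ and $\mathcal H_j$ from $\nu=0$. Then (5) holds for $\nu$ in a fixed neighbourhood of $0$. The functions $C_j,g_j$ are analytic in $\nu$, with uniform Gevrey bounds.

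For (2), rescaling $f$ lets us assume $|q|=1$ and $a<b$. Put $\beta=3\kappa/(2k)$, and define $W_0=1,W_1,\dots$ recursively by the formal identity
$$\sum_{n\ge0}W_n\xi^n=\Big(1-\frac12\sum_{n\ge1}(2kn+1)(2kn+2)W_{n-1}\xi^n\Big)^{-2}.\tag{6}$$

**Theorem B.** For every $\kappa\ge2$ the following limit exists, is finite, and satisfies
$$\Theta_\kappa:=\pi\lim_{n\to\infty}\frac{W_n}{k^{2n+\beta}\,\Gamma(2n+\beta)}\ \ge\ \frac{2\pi^{3/2}(2k)^{-\beta}}{\Gamma(1+\frac1k)\,\Gamma(1+\frac1{2k})}>0 .$$
Assume (H3), $|q|=1$ and $a<b$. Let $f_a,f_b$ be the solutions of (2) on the unstable manifold of $a$ and the stable manifold of $b$. Where these manifolds first meet $f=p$,
$$(f_a'-f_b')+ih(f_a''-f_b'')=\frac{i\,\Theta_\kappa}{\sqrt{Q(p)}}\,\epsilon^{-3\kappa/2}e^{-T/h}\Big(\sum_{j=1}^me^{i(\tau_j/h+3\varphi_j/2)}+O(\epsilon)\Big).\tag{7}$$
In particular, if $m=1$ (for instance, if all zeros of $Q$ are real), then (2) has no monotone heteroclinic orbit from $a$ to $b$ for small $h$.

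**Theorem C.**

(i) In Theorem B, let $Q$ be even and $a=-b$. Then (2) has monotone heteroclinic orbits from $a$ to $b$ for a sequence $h_n\to0$ if and only if $m\ge2$.

(ii) Let $Q=(1-f^2)(f^2+\alpha^2)$ with $\alpha>0$. The small values of $h$ admitting such an orbit form a sequence with $1/h_n=2\alpha(1+\alpha^2)n+O(n^{-1/3})$.

(iii) In Theorem A(iii), let $\nu\in\mathbb R$, $m=2$, and $c_1c_2\ne0$ at $\nu=0$. Suppose that $\operatorname{Re}(S_{1,0}-S_{2,0})$ changes sign at $\nu=0$. Then $\Delta=0$ along a sequence $(\epsilon_n,\nu_n)\to(0,0)$ with $\epsilon_n>0$. No symmetry is required.

## 3. Proof of Lemma 1

The equation $X'=Q(X)$ is holomorphically linearisable at $a$. For large $L$, therefore, $X(t)=\phi(e^{Q'(a)t})$ on $\operatorname{Re}t\le-L$, where $\phi$ is real, univalent and $\phi(0)=a$. The same holds at $b$. In particular $T>0$.

Near infinity, $\int_\infty^XdX/Q=\xi^k$ for a local coordinate $\xi$. Hence a solution that takes a large enough value has the form $\xi=(t-t')^{1/k}$ nearby, and is singular at $t'$. By Liouville's theorem $X$ is not entire, so $T<\infty$.

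Consider a boundary point $t'$ of the strip. If $X$ has a finite cluster value there, it extends holomorphically by the local existence theorem. Otherwise $X\to\infty$ and $\xi^k=t-t'$. Points of the second kind are isolated and lie in $|\operatorname{Re}t|<L$. This proves (a).

Part (b) follows by compactness, since a nonconstant solution never equals a zero of $Q$.

For (c), we may assume $a<b$. If $T>\pi/Q'(a)$, the line $\operatorname{Im}t=\pi/Q'(a)$ would carry a real solution that is smaller than $a$ and tends to $b$. This is impossible, so $T\le\pi/Q'(a)$.

Consequently, on the far left of the strip, $X$ is injective and $\operatorname{Im}X$ has the sign of $\operatorname{Im}t$. Both properties extend to the whole strip, because the real-time flow is injective and preserves $\mathbb R$.

The segment $(\bar t_j,t_j)$ thus maps to a Jordan curve through $\infty$ with $a$ on its left. A simple arc from $t_l$ to $t_j$ in the upper half of the strip maps to a Jordan curve through $\infty$ in the upper half-plane. The form $dt=dX/Q$ is holomorphic at $\infty$, so the residue theorem gives (c). ∎

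## 4. Preparation and three lemmas

Write $g^*(x,\epsilon)=\overline{g(\bar x,\bar\epsilon)}$. Let $\mathbf e(x,\epsilon)$ be a holomorphic eigenvector of $A+P_x$ for $\lambda$, with $\mathbf e(0,0)=\mathbf e_0$. Put
$$E=(\mathbf e,\mathbf e^*),\qquad \Lambda=\operatorname{diag}(\lambda,\lambda^*),\qquad u^{(1)}=(A-P_x)^{-1}\partial_xu^{(0)}.$$
Substitute $u=u^{(0)}+P(u^{(1)}+Ev)$ in (4) and divide by $P$. Taylor's formula gives
$$\zeta=Z(x,\epsilon)+P^2Ev,\qquad Pv_x=(\Lambda-2P_x)v+P\,\mathcal R(x,v,\epsilon).\tag{8}$$
Here $Z$ is real-analytic, and $\mathcal R$ is holomorphic and bounded for $|v|\le2$ and small $x,\epsilon$. We use maximum norms. For real $x,\epsilon$ with $P\ne0$, the vector $\zeta$ is real exactly when $v_2=\bar v_1$.

The difference $d=v^--v^+$ of two solutions satisfies
$$Pd_x=(\Lambda-2P_x+PB)d,\qquad B=\int_0^1\mathcal R_v(x,v^++\sigma d,\epsilon)\,d\sigma .$$
Suppose that $\psi$ solves the Riccati equation
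$$P\psi_x=(\lambda-\lambda^*)\psi+P\big(B_{12}+(B_{11}-B_{22})\psi-B_{21}\psi^2\big).\tag{9}$$
Direct differentiation then shows that
$$w:=P^2(d_1-\psi d_2)\quad\text{satisfies}\quad w_x=\Big(\frac\lambda P+\mathfrak b\Big)w,\qquad \mathfrak b=B_{11}-\psi B_{21}.\tag{10}$$

Fix $0<\theta\le\frac1{10}$ with $4\theta L\le\min(T,T'-T)$, and put $\gamma=\theta/4$. Equation (8), equation (9), and the combined system for $(v^-,v^+,\psi)$ all have the form
$$PU_x=\Lambda_0U+N.\tag{11}$$
Here $\Lambda_0$ is diagonal, with entries $-i$ or $-2i$ (*decaying* components) and $i$ (*growing* components). For small $\delta$ and $|x|,|\epsilon|\le\delta$,
$$|N|\le\gamma/4,\qquad \operatorname{Lip}_UN\le\gamma/4\qquad\text{on }|U|\le1.$$

Parametrise a piecewise smooth path in $\{|x|\le\delta,\ P\ne0\}$ by $d\ell=|dx/P|$. Call it *descending* if $\operatorname{Im}(x'(\ell)/P)\le-\gamma$. Below, $c$ and $C$ denote positive constants independent of $\epsilon$ and $\sigma$.

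**Lemma 2.** Consider (11) on a descending path $\ell_0<\ell<\ell_1$. At an infinite end, omit the corresponding condition or term below.

(a) There is a solution with $|U|\le\frac14$ whose decaying components vanish at $\ell_0$ and whose growing components vanish at $\ell_1$.

(b) Let $U$ be a solution, let $\tilde U$ satisfy (11) up to an error at most $\varsigma$, and suppose $|U|,|\tilde U|\le1$. Let $b_0$ bound the decaying components of $U-\tilde U$ at $\ell_0$, and let $b_1$ bound the growing ones at $\ell_1$. Then
$$|U-\tilde U|\le\phi(\ell):=2b_0e^{-\gamma(\ell-\ell_0)/2}+2b_1e^{-\gamma(\ell_1-\ell)/2}+2\varsigma/\gamma .$$

*Proof.* Use variation of constants, integrating decaying components from $\ell_0$ and growing ones from $\ell_1$. The kernels have modulus at most $e^{-\gamma|\ell-\ell'|}$. The resulting operator maps the unit ball into the ball of radius $\frac14$ and has Lipschitz constant at most $\frac14$. This proves (a).

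For (b) we may assume $\varsigma>0$, so that $K=\sup|U-\tilde U|/\phi$ is finite. Since $\phi(\ell')\le e^{\gamma|\ell-\ell'|/2}\phi(\ell)$, the same formula gives $|U-\tilde U|\le\phi/2+K\phi/2$. Hence $K\le1$. ∎

**Lemma 3.** For small $\sigma>0$ there is a holomorphic $\tilde U_\sigma$ on $\{|x|<3\sigma,\ |\epsilon|<\sigma\}$ that solves the combined system up to an error $Ce^{-c/\sigma^k}$. It satisfies $|\tilde U_\sigma|\le\frac14$ and $\tilde U_\sigma(0,0)=0$.

*Proof.* Let $n_*=\lfloor c\sigma^{-k}\rfloor$. Define $U^{(0)}=0$ and
$$U^{(n+1)}=\Lambda_0^{-1}\big(P\,\partial_xU^{(n)}-N(x,U^{(n)},\epsilon)\big),$$
considering $U^{(n)}$ on $|x|<4\sigma-n\sigma/n_*$.

We have $|P|\le C\sigma^\kappa$. By Cauchy's estimate, $P\partial_x$ has norm at most $Cn_*\sigma^k\le\frac14$ from one disc to the next, if $c$ is small. Induction gives $|U^{(n+1)}-U^{(n)}|\le2^{-n}\gamma/4$ and $U^{(n)}(0,0)=0$. The error of $U^{(n)}$ in (11) is $\Lambda_0(U^{(n+1)}-U^{(n)})$. Take $n=n_*-1$. ∎

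**Lemma 4.** Let $g$ be holomorphic in a sector $\mathcal S$ around $\mathbb R_+$. Suppose that for each small $\sigma$ there is a holomorphic $g_\sigma$ on the disc $|\epsilon|<c\sigma$ such that $|g_\sigma|\le C$ on the disc, and $|g-g_\sigma|\le Ce^{-c/\sigma^k}$ on its intersection with $\mathcal S$. Then $g$ is Gevrey and $g(0)=\lim_{\sigma\to0}g_\sigma(0)$.

*Proof.* Put $\sigma_l=2^{-l}\sigma_0$ and $e_l=g_{\sigma_{l+1}}-g_{\sigma_l}$. The function $e_l$ is bounded on $|\epsilon|<c\sigma_{l+1}$ and exponentially small on a sector of that disc. The two-constants theorem is scale invariant, so it gives
$$|e_l|\le m_l:=C'e^{-c'/\sigma_l^k}\quad\text{on }|\epsilon|\le c\sigma_{l+2}.$$

Let $\mathsf T_n$ denote the Taylor polynomial of degree less than $n$. By Cauchy's estimates, $2m_l(|\epsilon|/c\sigma_{l+3})^n$ bounds $|e_l-\mathsf T_ne_l|$ when $|\epsilon|\le c\sigma_{l+3}$, and bounds $|\mathsf T_ne_l|$ otherwise.

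Given a small $\epsilon\in\mathcal S$, let $l'$ be the first index with $|\epsilon|>c\sigma_{l'+3}$. Write $g=(g-g_{\sigma_{l'}})+g_{\sigma_0}+\sum_{l<l'}e_l$. Then
$$\Big|g-\mathsf T_ng_{\sigma_0}-\sum_{l\ge0}\mathsf T_ne_l\Big|\le C\sum_{l\ge0}m_l\Big(\frac{|\epsilon|}{c\sigma_{l+3}}\Big)^n\le (C'')^{n+1}\Gamma(1+n/k)|\epsilon|^n .\qquad∎$$

## 5. Proof of Theorem A

Fix $\eta>0$ much smaller than $\theta$, and let
$$\mathcal S=\{0<|\epsilon|<\epsilon_0,\ |\arg\epsilon|<\eta/k\}.$$
The remaining constants are chosen in this order: $\delta$ and $r_0$ small, $M$ large, $|x_*|$ small, $\epsilon_0$ small.

### Step 1. A chain of invariant curves

Put $\chi(t)=\epsilon(\alpha_0X(t)+\alpha_1)$. Here $\alpha_0=1+O(\epsilon)$ and $\alpha_1=O(\epsilon)$ are the holomorphic functions for which $X=a,b$ correspond to $\chi=x_a,x_b$. For $t\in\Omega$ with $|\chi|\le\delta$,
$$\frac{P(\chi,\epsilon)}{\epsilon^\kappa Q(X)}=1+O(|\chi|+|\epsilon|).$$
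For large $X$ this follows from (H2). For bounded $X$, the quotient is holomorphic in $(X,\epsilon)$, including at $X=a,b$, and equals $1$ at $\epsilon=0$; here we use Lemma 1(b). Hence $\mathfrak t(t)=\int d\chi/P$ satisfies
$$\mathfrak t'(t)=|h|^{-1}(1+O(\eta)).$$
So a path in the $t$-plane that moves downward, with slope at least $\theta$ in absolute value, is mapped by $\chi$ to a descending path.

Let $\tau_0=-\infty$ and $\tau_{m+1}=+\infty$. For small $r>0$ and $0\le j\le m$, put $I_j=[\tau_j+r,\tau_{j+1}-r]$. Define
$$\pi_0(\tau)=\tau+L,\qquad \pi_m(\tau)=L-\tau,\qquad \pi_j(\tau)=\big|\tau-\tfrac12(\tau_j+\tau_{j+1})\big|\quad(0<j<m),$$
$$H_j(\tau)=\begin{cases}T'-\theta\pi_j(\tau),&\tau\in I_j,\\ T-r-\theta\operatorname{dist}(\tau,I_j),&\tau\notin I_j,\end{cases}\qquad D_j=\{|\operatorname{Im}t|\le H_j(\operatorname{Re}t)\}.$$
Thus $D_j$ rises above height $T$ only between the $j$th and $(j+1)$th singularities. It is simply connected, lies in $\Omega$, and has distance at least $r$ from the singularities. By (3), $|\chi|\le\delta$ on $D_j$ whenever $r>M|h|$.

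The set $D_j$ has a top vertex and a bottom vertex. For $j=0$ and $j=m$ they lie at infinity, to the left and right respectively. Every point is reached from the top by a descending path: follow the upper boundary, then go vertically down. Symmetrically, every point is joined to the bottom by a descending path.

As in Lemma 2(a), the equations
$$v_1(t)=\int_{\rm top}^te^{-i(\mathfrak t(t)-\mathfrak t(t'))}N_1\,d\mathfrak t(t'),\qquad v_2(t)=\int_{\rm bottom}^te^{i(\mathfrak t(t)-\mathfrak t(t'))}N_2\,d\mathfrak t(t')$$
define a contraction on the unit ball of functions continuous on $D_j$ and holomorphic inside. Its fixed point $v^j$ solves (8) with $x=\chi(t)$, and $|v^j|\le\frac14$.

For fixed $r$, the solution $v^j$ is holomorphic in $\epsilon$. Increasing $r$ shrinks $D_j$ without moving its vertices, so by uniqueness it only restricts $v^j$. We may therefore take $r=2M|h|$ from now on. For real $\epsilon$, uniqueness also gives $v_2^j(t)=\overline{v_1^j(\bar t)}$. So $v^j$ defines a real invariant graph $\zeta^j$.

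**For real $\epsilon$, we have $\zeta^0=\zeta_a$.** Indeed, the eigenvalues of $(\Lambda-2P_x)/P_x$ at $x_a$ are not real. By the Briot–Bouquet theorem, (8) has a unique holomorphic solution vanishing at $x_a$. Its graph is real, so it is the separatrix.

For very negative real $t'$, this solution is bounded by $1$ on the boundary of the wedge $|\operatorname{Im}t|\le\theta(t'-\operatorname{Re}t)$. That boundary is a descending path in $D_0$ with two infinite ends. By Lemma 2(b), the solution equals $v^0$. Likewise $\zeta^m=\zeta_b$.

Every $D_j$ contains the point $t_0=O(\epsilon)$ with $\chi(t_0)=\epsilon p$, and $D_0$, $D_m$ contain the corresponding real half-lines. Hence the separatrices extend to $x=\epsilon p$, and there
$$\zeta_a-\zeta_b=\sum_{j=1}^m(\zeta^{j-1}-\zeta^j).\tag{12}$$
From now on fix $j$, and write $v^-=v^{j-1}$, $v^+=v^j$.

### Step 2. Paths near $t_j$

Use $s=s(x)$ as a coordinate around the ray $\arg x=\vartheta_j$, with $\arg s=-\pi/2$ on that ray. Fix $x_*$ on the ray with $|s(x_*)|\ge100M$.

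Let $\Pi^-$ be the path that comes from infinity to $s(x_*)$ along $s(x_*)+e^{3\pi i/4}\mathbb R_+$ and leaves along $s(x_*)-i\mathbb R_+$. Define $\Pi^+$ in the same way with $e^{\pi i/4}$. Viewed in the $x$-plane, these paths do not depend on $\epsilon$. They are descending wherever $|\epsilon|\le c|x|$, since $dx/P=(1+O(\eta))\,ds$ there.

By (3), the point $t$ with $\chi(t)=x$ satisfies
$$t-t_j=|h|\,s(x)\,(1+O(\eta))\qquad\text{for }|s|\le r_0/|h| .$$
The region
$$10r\le|t-t_j|\le2r_0,\qquad -\tfrac{4\pi}3\le\arg(t-t_j)\le-\tfrac\pi6$$
lies in $D_{j-1}$. To see this, note that either $\operatorname{Re}t\in I_{j-1}$, where $H_{j-1}\ge(T+T')/2$, or
$$\operatorname{Im}(t-t_j)\le-\tfrac12|t-t_j|\le-r-\theta(|t-t_j|+r).$$
The mirror image of this region lies in $D_j$. Hence $v^\pm$ is defined and bounded by $\frac14$ on $\Pi^\pm\cap\{|s|\le r_0/|h|\}$.

Define a path $\mathcal P$ as follows. From $x_*$, follow the ray until $|s|=r_0/|h|$. Then go straight to $t_0$ in the $t$-plane, and continue down to $t_0-iT/4$. The last two pieces lie in the rhombus
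$$|\operatorname{Im}t|+\theta|\operatorname{Re}t-\tau_j|\le T-2r,$$
which is contained in $D_{j-1}\cap D_j$. On these two pieces $|x|\le C|\epsilon|$. The whole path is descending and has bounded Euclidean length in the $x$-plane.

Solve (9) along $\mathcal P$ with $\psi(x_*)=0$, using Lemma 2(a). Put $U=(v^-,v^+,\psi)$. By (10),
$$w(\epsilon p)=w(x_*)\,e^{\mathcal I}\exp\int_{x_*}^{\epsilon p}\frac\lambda P\,dx,\qquad \mathcal I=\int_{x_*}^{\epsilon p}\mathfrak b(x,U,\epsilon)\,dx.\tag{13}$$
The quantities $w(x_*)$, $\mathcal I$ and $\psi(\epsilon p)$ do not change under small deformations of the path. They are therefore holomorphic in $\epsilon\in\mathcal S$.

### Step 3. The case $\epsilon=0$

The formal solution of (8) vanishes at $x=0$. By (S), the curves $\zeta_j^\pm$ therefore correspond to solutions $v_0^\pm$ bounded by $\frac14$ on $\Pi^\pm$, provided $|x_*|$ is small. On the whole ray from $x_*$ to $0$, define $\psi_0$, $U_0$ and $w_0$ from them as above.

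By (10) and the boundedness of $\mathfrak b$, the limit
$$c_j:=\lim_{x\to0}w_0(x)\,x^{-\rho(0)}e^{-\Phi(x)}$$
exists, and it vanishes exactly when $w_0\equiv0$.

Write $d=v_0^--v_0^+$ and $\tilde d=d_1-\psi_0d_2=w_0/P^2$. Then
$$P\tilde d_x=(-i+O(\delta))\tilde d,\qquad P\,\partial_xd_2=(i+O(\delta))d_2+PB_{21}\tilde d .$$
The first equation shows that $|\tilde d|$ is nonincreasing along the ray. Since $d_2$ is bounded, we may integrate the second from $\ell=+\infty$. This gives $|d_2|\le C|x|^\kappa|\tilde d|$. Thus
$$\zeta_j^--\zeta_j^+=P^2Ed=w_0\,(\mathbf e_0+o(1)),$$
which proves (i).

### Step 4. The functions $w(x_*)$, $\mathcal I$ and $\psi(\epsilon p)$ are Gevrey

Let $x_\sigma=\sigma e^{i\vartheta_j}$, and let $\Pi^\pm_\sigma$ be the part of $\Pi^\pm$ with $|x|\ge\sigma/2$. For all complex $|\epsilon|<c\sigma$ these paths are descending.

Lemma 2(a) gives solutions $\hat v^\pm_\sigma$ of (8) on $\Pi_\sigma^\pm$. It then gives a solution $\hat\psi_\sigma$ of (9) on $[x_*,x_\sigma]$ vanishing at $x_*$. The paths are fixed and the iterations converge uniformly. So $\hat U_\sigma=(\hat v_\sigma^-,\hat v_\sigma^+,\hat\psi_\sigma)$ is holomorphic in the full disc $|\epsilon|<c\sigma$.

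Now let $\epsilon\in\mathcal S$ with $|\epsilon|<c\sigma$. The segment $[x_*,x_\sigma]$ has $\ell$-distance at least $c\sigma^{-k}$ from the ends of $\Pi^\pm_\sigma$. Apply Lemma 2(b) first to $v^\pm$, and then to $\psi$ with $b_0=0$. This gives
$$|U-\hat U_\sigma|\le Ce^{-c/\sigma^k}\quad\text{on }[x_*,x_\sigma].$$
The same estimate holds for $U_0$ at $\epsilon=0$.

The part of $\mathcal P$ after $x_{2\sigma}$ lies in $|x|<3\sigma$. Its portion from $x_\sigma$ to $\epsilon p$ has $\ell$-distance at least $c\sigma^{-k}$ from both of its ends. By Lemmas 2(b) and 3,
$$|U-\tilde U_\sigma|\le Ce^{-c/\sigma^k}\quad\text{between }x_\sigma\text{ and }\epsilon p .$$

Hence $w(x_*)$, $\psi(\epsilon p)$ and $\mathcal I$ are approximated, as Lemma 4 requires, by
$$\big(P^2(\hat v^-_\sigma-\hat v^+_\sigma)_1\big)(x_*),\qquad \tilde\psi_\sigma(\epsilon p,\epsilon),\qquad \int_{x_*}^{x_\sigma}\mathfrak b(x,\hat U_\sigma,\epsilon)\,dx+\int_{x_\sigma}^{\epsilon p}\mathfrak b(x,\tilde U_\sigma,\epsilon)\,dx .$$
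Each of these is bounded and holomorphic for $|\epsilon|<c\sigma$. So the three functions are Gevrey. Their values at $\epsilon=0$ are, respectively,
$$w_0(x_*),\qquad 0,\qquad \mathcal I(0)=\int_{x_*}^0\mathfrak b(x,U_0,0)\,dx.$$

### Step 5. The explicit integral

By (H2), for small $|x|$ and $|\epsilon/x|$ there is a convergent expansion
$$\frac\lambda P=\sum_{n,l\ge0}a_{nl}\,x^{n-\kappa}(\epsilon/x)^l.$$
In particular $R_n=\sum_la_{nl}X^{n-\kappa-l}$. A primitive of $\lambda/P$ is
$$\mathcal G(x,\epsilon)=\rho(\epsilon)\log x+\sum_{n-l\ne k}\frac{a_{nl}}{n-l-k}\,x^{n-k}(\epsilon/x)^l,$$
and $\mathcal G(x,0)=\rho(0)\log x+\Phi(x)+O(x)$.

Fix a large $Y\in\mathcal H_j$. Deforming the path gives
$$\int_{x_*}^{\epsilon p}\frac\lambda P\,dx=\mathcal G(\epsilon Y,\epsilon)+\frac1h\sum_n\epsilon^n\int_Y^pR_n\,dX-\mathcal G(x_*,\epsilon).$$
The first two terms equal $\rho(\epsilon)\log\epsilon$ plus $h^{-1}$ times a convergent power series independent of $Y$. Letting $Y\to\infty$ in its coefficients of order $n\le k$ identifies them with $S_{j,n}$. Therefore
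$$\int_{x_*}^{\epsilon p}\frac\lambda P\,dx=\rho(\epsilon)\log\epsilon+\frac{S_j(\epsilon)}h-\mathcal G(x_*,0)+O(\epsilon),$$
with a remainder holomorphic at $0$.

By (13) and Step 4, $w(\epsilon p)=K_j(\epsilon)\,\epsilon^{\rho(\epsilon)}e^{S_j/h}$ with $K_j$ Gevrey. Moreover,
$$K_j(0)=w_0(x_*)\,e^{\mathcal I(0)-\mathcal G(x_*,0)}=c_j,$$
where the last equality follows by integrating (10) at $\epsilon=0$.

### Step 6. Conclusion

For real $\epsilon$, at $x=\epsilon p$, we have $d_2=\bar d_1$. Hence $P^2d_1=(w+\psi\bar w)/(1-|\psi|^2)$, and
$$\zeta^{j-1}-\zeta^j=w\,\mathbf f+\bar w\,\bar{\mathbf f},\qquad \mathbf f=\frac{\mathbf e+\bar\psi\,\bar{\mathbf e}}{1-|\psi|^2}.$$
The vector $\mathbf f$ is Gevrey and $\mathbf f(0)=\mathbf e_0$. Apply the row vector $(1,i)$, which sends $\mathbf e_0$ to $1$ and $\bar{\mathbf e}_0$ to $0$. Summing in (12) gives (5), with $C_j=K_j\cdot(1,i)\mathbf f$. This proves (ii).

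For (iii), keep $X$, $s$, the domains and $\Pi^\pm$ from $\nu=0$, and let $\nu$ be small and complex. Now $\alpha_0-1$, $\alpha_1$ and $t_0$ are $O(|\epsilon|+|\nu|)$. The relative errors in Steps 1 and 2 acquire a term $O(\nu)$, which is absorbed in $O(\eta)$. The bounds on $N$ and the bound $|P|\le C\sigma^\kappa$ are uniform in $\nu$. Every construction is therefore holomorphic in $\nu$, with uniform estimates. ∎

## 6. The system (1) and the logarithmic term

For (1), the weight condition gives $\mathbf n=O_{3\kappa-2}$ and $P=P_0+O_{3\kappa-2}$. It also gives $F_1=O_{2k}$ and $G_1=J-\frac12\partial_xP_0+O_{2k}$. Hence $\lambda=-i-\frac12\partial_xP_0+O_{2k}$, and
$$\epsilon^\kappa\frac\lambda P(\epsilon X,\epsilon)=\frac{-i-\frac12hQ'(X)}{Q(X)}+O(h^2).\tag{14}$$
It follows that
$$\rho=-\frac\kappa2+O(h),\qquad e^{S_j/h}=\Big|\frac q{Q(p)}\Big|^{1/2}e^{i(\varphi_j-\kappa\vartheta_j)/2}\,e^{it_j/h}.\tag{15}$$
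So for every $Q$ satisfying (H3),
$$\epsilon^{-\kappa}\Delta=\epsilon^{-3\kappa/2}e^{-T/h}\Big(\sum_{j=1}^mc_je^{S_{j,k}}e^{i\tau_j/h}+O(\epsilon+h|\log\epsilon|)\Big).$$
For real simple roots and $p=X(\tau_1)$, this is the leading term found in [K1].

The logarithm does occur. With $w=y+iz$, the system
$$\dot x=\epsilon^2-x^2,\qquad \dot w=\big(-i+(1+\epsilon)x\big)w+x^4$$
has the form (1) with $\kappa=2$. At $\epsilon=0$ its formal invariant curve $\sum w_nx^n$ satisfies $w_4=-i$ and $iw_{n+1}=(n+1)w_n$ for $n\ge4$, so it diverges.

The two singular rays are conjugate. If $c_1$ vanished, the two sums would glue to a holomorphic function, so $c_1\ne0$. Here $\lambda=-i+(1+\epsilon)x$ and $\rho=-1-\epsilon$. At $p=0$, Theorem A gives
$$|\Delta|=\epsilon^{-1-\epsilon}e^{-\pi/(2\epsilon)}\big(|c_1|+O(\epsilon)\big).$$
Thus $\operatorname{Re}\Xi=\log|c_1|-\epsilon\log\epsilon+O(\epsilon)$, which is not differentiable at $0$.

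## 7. Proof of Theorem B

**Reduction to Theorem A.** Put $x=\epsilon f$, $y=\epsilon^\kappa f'$, $z=\epsilon^\kappa hf''$, and use the time $t/h$. Then (2) becomes
$$\dot x=y,\qquad\dot y=z,\qquad\dot z=-y+P_0(x,\epsilon).$$
Conditions (H1) and (H2) hold with $P=P_0$. The field has zero divergence, so both equilibria are saddle-foci.

With $y=P(1+u_1)$, $z=Pu_2$ and $\mu=P_x$, we have
$$\mathcal N=\Big(\frac{u_2}{1+u_1}-\mu(1+u_1),\ -\frac{u_1}{1+u_1}-\mu u_2\Big).$$
Thus $u^{(0)}=(0,\mu)+O(\mu^2)$ and $A+\mu=J-\mu\operatorname{diag}(1,0)+O(\mu^2)$. So $\lambda$ is a function of $\mu$ alone, with $\lambda=-i-\mu/2+O(\mu^2)$. Hence (14) and (15) hold, and $\Phi=-is$.

If $\kappa=2$, then $\mu$ takes opposite values at the two zeros of $P$, and the residue theorem gives $\rho=-1+O(\epsilon^2)$. For every $\kappa$, therefore, $\epsilon^{\rho}=\epsilon^{-\kappa/2}(1+O(\epsilon))$. It remains to compute $c_j$.

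**The formal curve.** Let $\epsilon=0$. On an invariant graph, $z=yy_x$ and
$$1+\tfrac12(y^2)_{xx}=P/y.$$
Put $W=(y/P)^2$ and $\xi=-x^{2k}=-(ks)^{-2}$. If $W=\sum W_n\xi^n$, then $y^2=-x^2\sum_{n\ge1}W_{n-1}\xi^n$, and the equation becomes exactly (6).

The series $(1-X)^{-2}=1+2X+\cdots$ has positive coefficients. By induction, $W_n\ge(2kn+1)(2kn+2)W_{n-1}>0$. Stirling's formula and the duplication formula then give
$$W_n\ge(2k)^{2n}\frac{\Gamma(n+1+\frac1k)\,\Gamma(n+1+\frac1{2k})}{\Gamma(1+\frac1k)\,\Gamma(1+\frac1{2k})}\sim\frac{2^{1-\beta}\sqrt\pi\,k^{2n}\,\Gamma(2n+\beta)}{\Gamma(1+\frac1k)\,\Gamma(1+\frac1{2k})}.\tag{16}$$

**The jump.** Let $W^\pm(s)$ be the sums of this series for $\pm\operatorname{Re}s>0$. The series is real and even in $s$, so
$$W^-(s)=W^+(-s),\qquad W^\pm(\bar s)=\overline{W^\pm(s)}.$$
Hence $D(\sigma)=(W^--W^+)(-i\sigma)$ is purely imaginary for large $\sigma>0$.

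Now $W^--W^+=(2+o(1))(y^--y^+)/P$, and $|x|=(k\sigma)^{-1/k}$ at $s=-i\sigma$. By Theorem A(i),
$$D(\sigma)=(i\Theta+o(1))(k\sigma)^\beta e^{-\sigma},\qquad i\Theta:=c_j\,q^{-1}e^{-3i\kappa\vartheta_j/2}.$$
The number $\Theta$ is real and does not depend on $j$.

**The Cauchy–Heine formula.** The coefficient of $s^{-2n}$ in the series is $(-1)^nk^{-2n}W_n$. It is also the limit, as $R'\to\infty$, of
$$\frac1{2\pi i}\oint_{|s|=R'}s^{2n-1}W\,ds,$$
where $W=W^\pm$ on the half-circle $\pm\operatorname{Re}s>0$. Deform each half-circle to a fixed radius $R$ along the imaginary axis. This gives
$$\frac{W_n}{k^{2n}}=\frac1{2\pi i}\int_R^\infty(D-\bar D)\,\sigma^{2n-1}d\sigma+O(R^{2n})=\Big(\frac\Theta\pi+o(1)\Big)k^\beta\,\Gamma(2n+\beta).$$
So the limit $\Theta_\kappa$ exists and equals $\Theta$. The lower bound follows from (16).

Finally, $Q(X)\sim qX^\kappa$ and $Q(p)>0$ give $qe^{i\kappa\vartheta_j}=e^{i\varphi_j}$. By (15),
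$$c_je^{S_j/h}=i\,\Theta_\kappa\,Q(p)^{-1/2}e^{3i\varphi_j/2}e^{it_j/h}.$$
Inserting this in (5) proves (7). A monotone heteroclinic orbit lies on both separatrices and crosses $f=p$ once, so it exists exactly when $\Delta=0$. ∎

## 8. Proof of Theorem C

**(i)** If $m=1$, Theorem B excludes connections. Suppose $m\ge2$, and take $p=0$.

The symmetry $f(t)\mapsto-f(-t)$ exchanges the separatrices, so $\Delta$ is purely imaginary. Also $X(-\bar t)=-\overline{X(t)}$, which gives $\tau_{m+1-j}=-\tau_j$ and $\varphi_{m+1-j}=-\varphi_j$. Hence
$$\Sigma(\omega)=\sum_je^{i(\tau_j\omega+3\varphi_j/2)}$$
is real. By (7), $\Delta/i$ is a positive multiple of a real continuous function $\Sigma(1/h)+O(\epsilon)$.

The mean value of $\Sigma$ is $0$ or $1$. Since $\tau_m>0$, the mean value of $\Sigma(\omega)\cos(\tau_m\omega+3\varphi_m/2)$ is $1$. Suppose that $\varsigma\Sigma\ge0$ for a sign $\varsigma$. Then
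$$\varsigma\Sigma(\omega)\big(1-\varsigma\cos(\tau_m\omega+3\varphi_m/2)\big)$$
is a nonnegative almost periodic function with mean at most $0$. It therefore vanishes identically, which forces $\Sigma\equiv0$, a contradiction.

So $\Sigma$ takes both signs. By almost periodicity, $\liminf\Sigma<0<\limsup\Sigma$ as $\omega\to\infty$. The intermediate value theorem gives the sequence $h_n$.

**(ii)** On the imaginary axis, $X$ is imaginary and stays between $\pm i\alpha$. So no $\tau_j$ vanishes, and $m\ge2$ by symmetry.

The only zero in the upper half-plane is $i\alpha$. By Lemma 1(c), all distances $|\tau_j-\tau_l|$ with $j\ne l$ equal $2\pi/|Q'(i\alpha)|$. Hence
$$m=2,\qquad \tau_2=\frac{\pi}{2\alpha(1+\alpha^2)}.$$
By (3), and since $\operatorname{Im}X>0$ in the upper half of the strip, $\vartheta_2\in\{\pi/6,5\pi/6\}$. Thus $\varphi_2\equiv\pi+4\vartheta_2\equiv\mp\pi/3\pmod{2\pi}$, and $\Sigma(\omega)=\pm2\sin(\tau_2\omega)$.

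By (5), the error in (7) is a combination of $e^{\pm i\tau_2\omega}$, where $\omega=1/h$, with coefficients that are holomorphic and $O(\epsilon)$ in a sector. By Cauchy's estimate, its $\omega$-derivative is also $O(\epsilon)$. So for large $n$ there is exactly one zero within $O(\epsilon)=O(n^{-1/3})$ of $\pi n/\tau_2$, and there are no other large zeros.

**(iii)** By (5) and Theorem A(iii), the $j$th term of $\Delta$ equals $c_j\epsilon^\rho e^{S_j/h}$ times a continuous factor $1+O(\epsilon+|\nu|)$. So $\Delta=0$ exactly when
$$\mathcal Z(\epsilon,\nu):=\frac{S_1-S_2}{h}+\mathcal L(\epsilon,\nu)\in2\pi i\mathbb Z,$$
for a certain bounded continuous function $\mathcal L$.

Fix a small $\nu_1>0$. For all small $\epsilon$, $\operatorname{Re}\mathcal Z$ has fixed opposite signs at $\nu=\pm\nu_1$. Since $\tau_1<\tau_2$, we have $\operatorname{Im}\mathcal Z\to-\infty$ as $\epsilon\to0$, uniformly for $|\nu|\le\nu_1$.

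Given a small $\epsilon''$, choose an integer $n$ with $\operatorname{Im}\mathcal Z>2\pi n$ on $\epsilon=\epsilon''$. Then choose $\epsilon'<\epsilon''$ with $\operatorname{Im}\mathcal Z<2\pi n$ on $\epsilon=\epsilon'$. The Poincaré–Miranda theorem gives a solution of $\mathcal Z=2\pi in$ in $[\epsilon',\epsilon'']\times[-\nu_1,\nu_1]$. Since $\nu_1$ and $\epsilon''$ can be taken arbitrarily small, (iii) follows. ∎
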